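\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\newtheorem*{eg}{Example}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}

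\begin{document}
\title[Tensor products of simple $\SL_3$-modules]{Tensor Products of
Simple Modules for $\SL_3$:\\ arbitrary weights and many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be algebraically closed of characteristic $p\ge5$. We decompose
the tensor product of any two simple $\SL_3(K)$-modules, restricted or
not, into indecomposable summands. Each summand is a twisted tensor
product of modules from a finite list. The same holds for $r$ factors
when $r<2p/3$, and it fails when $r\ge 4p/3+7$. We also classify the
summands of tensor products of any number of restricted simple modules.
Those which are not tilting are governed by the tilting modules for
$\SL_2$.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Let $G=\SL_3(K)$, where $K$ is algebraically closed of characteristic
$p$. Bowman, Doty and Martin \cite{BDM2} showed for $p\ge5$ that an
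indecomposable summand of a product of two \emph{restricted} simple
$G$-modules is a tilting module, a simple module $L(\lambda)$, or a
certain module $M(\lambda)$, with $\lambda$ in the upper restricted
alcove in the last two cases. They left open the decomposition of
$L(\lambda)\otimes L(\mu)$ for arbitrary dominant weights. That problem
was solved for $\SL_2$ in \cite{DH}, and for $\SL_3$ with $p=2,3$ in
\cite{BDM1}. For larger $p$, Gruber \cite{Gr2} described one
distinguished summand, the generic one, and Gruber and Mancini
\cite{GrM} determined when the product is completely reducible or
multiplicity free.

Here we remove both limitations of the classification in \cite{BDM2}.
Theorem \ref{A} treats any number of restricted factors. Theorem \ref{B}
treats $r$ factors of arbitrary highest weight for $r<2p/3$. In
particular it settles the two-factor problem in all the remaining
characteristics, with the multiplicities given by the algorithm in
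\ref{ss:alg}. Theorem \ref{C} shows that a bound on $r$ is necessary, and
that ours is within a factor of about two of the best possible. The
summands of dimension prime to $p$ are determined for every $r$.

Three of our tools come from earlier work. Minimal tilting complexes
were applied to tensor products by Gruber \cite{Gr1,Gr2}. The idea of
restricting to a regular nilpotent element, while keeping the action of
its centraliser, is due to Baine, Fell, Romanov, Sherman and Williamson
\cite{BFRSW}. Absorbing a twisted factor into the next $p$-adic place,
which we call carrying, appears for $p=3$ in \cite{BDM1}. For other
results on indecomposability over Frobenius kernels, see \cite{BNPS}.

\section{Preliminaries}\label{sec:prelim}\noindent
From now on $p\ge3$. Modules are rational and finite dimensional, and
unexplained notation follows \cite{Jan} and \cite{BDM2}.

\subsection{Weights}
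We write $(a,b)=a\varpi_1+b\varpi_2$, and $X_1\subset X^+\subset X$ for
the restricted, dominant and integral weights. Let
$\theta=\alpha_1+\alpha_2$ and $|(a,b)|=a+b$. For a module $M$, let $|M|$
be the largest value of $|\nu|$ on a weight $\nu$ of $M$. Then
$|M^*|=|M|$ and $|M\otimes N|=|M|+|N|$. The natural module is $E=L(1,0)$,
and $\chi(\nu)$ is the Weyl character. The indecomposable tilting modules
are $T(\nu)$ for $G$, and $\sT(n)$ for $\SL_2$.

\subsection{The Frobenius kernel}\label{ss:G1}
The module $T(\nu)$ is projective over $G_1$ if and only if
$\nu\in(p-1)\rho+X^+$. For $\lambda\in X_1$, the module
$Q(\lambda)=T(2(p-1)\rho+w_0\lambda)$ is the projective cover and
injective hull of $L(\lambda)$ over $G_1$. Moreover
\begin{equation}\label{eq:donkin}
T(\nu+pc)\cong T(\nu)\otimes T(c)^{[1]}\qquad
(\nu\in(p-1)\rho+X_1,\ c\in X^+).
\end{equation}
See \cite[II.E.8--9, II.11.16]{Jan}. A $G_1T$-module is indecomposable if
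and only if it is indecomposable over $G_1$ \cite{GG}. The first
assertion of the next lemma is due to Donkin \cite{Don1}.

\begin{lem}\label{lem:twist}
Let $D,D'$ be $G$-modules which are indecomposable over $G_1$, and let
$N,N'$ be nonzero $G$-modules. If $N$ is indecomposable, so is
$D\otimes N^{[1]}$. If $D\otimes N^{[1]}\cong D'\otimes N'^{[1]}$ then
$\ch D=\ch D'$; if in addition $D\cong D'$, then $N\cong N'$.
\end{lem}

\begin{proof}
The algebra $A=\End_{G_1}(D)$ is local. Hence
$\End_G(D\otimes N^{[1]})=(A\otimes\End_K(N)^{[1]})^G$ maps onto
$\End_G(N)$ with nilpotent kernel, which gives the first assertion.

In the second, $D\cong D'$ over $G_1$. The quotient of
$\Hom_{G_1}(D,D')$ by the non-isomorphisms is a one-dimensional
$G$-module, so it is trivial. Thus some isomorphism is $T$-invariant.
Finally, $N^{[1]}$ is the quotient of $\Hom_{G_1}(D,D\otimes N^{[1]})$ by
the maps which are not split injections.
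\end{proof}

\subsection{Truncation}\label{ss:trunc}
Fix $\nu\in X^+$ and a simple root $\alpha$. If all weights of $M$ are
$\le\nu$, then $\Tr M=\bigoplus_{k\ge0}M_{\nu-k\alpha}$ is a module for
the subgroup $\SL_2$ attached to $\alpha$. The functor $\Tr$ is exact. It
sends the Weyl, induced and indecomposable tilting modules of highest
weight $\nu'=\nu-k\alpha$ to the corresponding $\SL_2$-modules of highest
weight $\langle\nu',\alpha^\vee\rangle$. It kills those of any other
highest weight $\le\nu$ \cite[(1.5)]{Don2}, \cite[II.5.21]{Jan}.

\section{Facets and translation}\label{sec:facets}

\subsection{}
We number the alcoves as in \cite{BDM2}. Thus $C_1$ is the bottom alcove,
$s$ is the reflection in its upper wall, and $C_2=s\cdot C_1$. The other
two neighbours of $C_2$ are $C_3$ and $C_{3'}$. Put $\Lambda=C_1\cap X$.
A restricted simple module is tilting unless its highest weight lies in
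$C_2$.

If $\sigma\ne\tau$ are linked dominant weights, then
\begin{equation}\label{eq:link}
|\sigma|+|\tau|\ge 2p-4 .
\end{equation}
This is clear if neither lies in $\overline C_1$. If
$\tau\in\overline C_1$, then $\sigma\ge s\cdot\tau$ and
$|s\cdot\tau|=2p-4-|\tau|$.

\subsection{}\label{ss:trans}
Translation functors are defined on $G$-modules and on $G_1T$-modules,
compatibly with restriction. They are exact, come in adjoint pairs,
preserve $G_1T$-projectives, and give equivalences between weights of one
facet \cite[II.7, II.9.22]{Jan}.

For each $t\in\{s_1,s_2,s\}$ choose a weight $\mu_t\in\overline C_1$ with
stabiliser $\{1,t\}$ in the affine Weyl group $W_p$, taking
$\mu_s=(p-2,0)$. Put
\[
P=L(p-2,0)=T(\mu_s),\qquad \Theta_t^u=T_0^{\mu_u}T_{\mu_t}^0\quad(t\ne u).
\]
If $w\cdot0$ is dominant and $wt<w$, then by \cite[II.E.11]{Jan}
\begin{equation}\label{eq:out}
T_{\mu_t}^0T(w\cdot\mu_t)\cong T(w\cdot0).
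\end{equation}

A tilting module is \emph{negligible} if it has no summand $T(\lambda)$
with $\lambda\in\Lambda$. These modules form a tensor ideal among tilting
modules, with semisimple quotient \cite{AP}. The Grothendieck ring of the
quotient is the Verlinde ring. It has basis $[\lambda]$,
$\lambda\in\Lambda$, and we write
$[\lambda][\mu]=\sum N_{\lambda\mu}^\nu[\nu]$. The next lemma is
standard.

\begin{lem}\label{lem:chain}
Every $T(w\cdot\mu_u)$ is a summand of a module obtained from $P$ by a
sequence of functors $\Theta$. Every negligible tilting module is a
summand of $P\otimes Y$ for some tilting module $Y$.
\end{lem}

\begin{proof}
We may assume $w<wu$, and we induct on the length of $w$. If $w=1$ the
module is $P$. Otherwise choose $t$ with $wt<w$. By \eqref{eq:out}, the
tilting module $\Theta_t^uT(wt\cdot\mu_t)=T_0^{\mu_u}T(w\cdot0)$ has
highest weight $w\cdot\mu_u$. This proves the first statement. Every
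other $T(\nu)$ with $\nu\notin\Lambda$ is a summand of a translate of
some $T(w\cdot0)$ with $w\neq1$, so \eqref{eq:out} gives the second.
\end{proof}

\section{Main Results}\label{sec:main}\noindent
Define $a_{mn}^k$ by
$\sT(m)\otimes\sT(n)\cong\bigoplus_k a_{mn}^k\,\sT(k)$. For $\nu\in C_2$,
let $M(\nu)$ be the module of \cite{BDM1,BDM2}. It has head and socle
$L(\nu)$, and its middle layer consists of the three linked simple
modules with highest weights in $C_1$, $C_3$ and $C_{3'}$.

\begin{thm}\label{A}
There are pairwise non-isomorphic indecomposable $G$-modules
$V(n,\lambda)$, for $n\ge0$ and $\lambda\in\Lambda$, with
\[
V(0,\lambda)=L(\lambda),\qquad V(1,\lambda)=L(s\cdot\lambda),\qquad
V(2,\lambda)=M(s\cdot\lambda),
\]
which are not tilting for $n\ge1$ and have the following properties.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item The indecomposable summands of tensor products of any number of
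restricted simple modules are exactly the $T(\nu)$, $\nu\in X^+$, and the
$V(n,\lambda)$, $n\ge1$, $\lambda\in\Lambda$.
\item Up to a negligible tilting summand,
\[
V(m,\lambda)\otimes V(n,\mu)\cong\bigoplus_{k,\nu}
a_{mn}^kN_{\lambda\mu}^\nu\,V(k,\nu).
\]
The product of $V(n,\lambda)$ with a negligible tilting module is a
negligible tilting module.
\item The following modules are indecomposable over $G_1$:
\begin{itemize}
\item $V(n,\lambda)$ with $n\le p-2$;
\item $T(\nu)$ with $\nu\in(p-1)\rho+X_1$;
\item $T(\nu)$ with $\nu\notin(p-1)\rho+X^+$ and $|\nu|<p^2-2$.
\end{itemize}
\end{enumerate}
\end{thm}

We call the finitely many modules in (c) \emph{digits}. A \emph{word} is
a module $\bigotimes_{j\ge0}D_j^{[j]}$ in which each $D_j$ is a digit and
almost all $D_j$ are trivial. Put
\[
\|(a,b)\|=\max(2a+b,\,a+2b),\qquad \C_r=\{c\in X^+:\|c\|\le3r-4\}.
\]
The elements of $\C_r$ are the possible carries. Note that
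$\C_2=\{0,\varpi_1,\varpi_2\}$.

\begin{thm}\label{B}
Every word is indecomposable, and determines its sequence of digits.

Suppose $2\le r<2p/3$. Let $\lambda_1,\dots,\lambda_r$ be any dominant
weights, and write $\lambda_i=\sum_jp^j\lambda_i^j$ with
$\lambda_i^j\in X_1$. For each $j$ and each $c\in\C_r$ there is a
decomposition into indecomposable modules
\begin{equation}\label{eq:step}
T(c)\otimes L(\lambda_1^j)\otimes\dots\otimes L(\lambda_r^j)\cong
\bigoplus_{D,c'}m_j(c;D,c')\;D\otimes T(c')^{[1]},
\end{equation}
where $D$ is a digit, $c'\in\C_r$, and $c'=0$ unless $D$ is
$G_1$-projective. The module $L(\lambda_1)\otimes\dots\otimes
L(\lambda_r)$ is a direct sum of words, and $\bigotimes_jD_j^{[j]}$
occurs in it with multiplicity
\begin{equation}\label{eq:mult}
\sum_{c_1,c_2,\ldots\in\C_r}\ \prod_{j\ge0}m_j(c_j;D_j,c_{j+1}),
\qquad c_0=0.
\end{equation}
\end{thm}

\begin{thm}\label{C}
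The module $T(2p^2+p-1,0)$ is a summand of a tensor product of $r$
restricted simple modules for every $r\ge4p/3+7$. It is not of the form
$D\otimes N^{[1]}$ with $D$ indecomposable over $G_1$. In particular it
is not a word.
\end{thm}

\begin{cor*}
The indecomposable summands of dimension prime to $p$ of tensor products
of any number of simple $G$-modules are exactly the words
$\bigotimes_jV(n_j,\lambda_j)^{[j]}$ with all $n_j\le p-2$.
\end{cor*}

\begin{rmks}
1. Theorem \ref{B} applies with $r=2$ for every $p\ge5$. The modules
$T(8)$ and $T(6|8)$, singled out in \cite{BDM2} because their socles are
not simple, turn out to be digits. For two factors, all further splitting
comes from carrying $E$ or $E^*$.

2. We do not determine the exact threshold for $r$ between $2p/3$ and
$4p/3+7$, and beyond $2p/3$ we do not classify all summands of
unrestricted products. For $r\ge3$, Theorem \ref{A}(b) gives the
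multiplicities of the non-tilting summands in \eqref{eq:step}, but we
give no formula for the tilting ones. Such a formula for all $r$ would
decompose $E^{\otimes r}$, which is the problem of the tilting characters
of $\SL_3$; see \cite{LW}.
\end{rmks}

Parts (a) and (b) of Theorem \ref{A} are proved in Sections
\ref{sec:cx} and \ref{sec:res}, and part (c) in Section \ref{sec:G1}.
Section \ref{sec:unres} proves Theorem \ref{B} and the Corollary, and
Section \ref{sec:C} proves Theorem \ref{C}.

\section{Tilting complexes}\label{sec:cx}

\subsection{}\label{ss:kappa}
The bounded homotopy category of tilting modules is equivalent to the
bounded derived category of $G$-modules. So each module $M$ is
represented by a unique minimal complex $C(M)$ of tilting modules, that
is, one with no contractible summand; see \cite[\S2]{Gr2}. Put
\[
\kappa(M)=\sum_{i\in\mathbb Z}\sum_{\lambda\in\Lambda}
(C(M)^i:T(\lambda))\,v^i[\lambda],
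\]
where the coefficient is the multiplicity as a direct summand. In the
semisimple quotient by negligible modules, a minimal complex has zero
differential. The K\"unneth formula therefore gives
$\kappa(M\otimes N)=\kappa(M)\kappa(N)$. Also $\kappa$ is additive on
direct sums, and $[\lambda]$ can occur in $\kappa(M)$ only through the
component of $M$ in the linkage class of $\lambda$.

\subsection{}\label{ss:L}
Put $\LL=L(s\cdot0)$. The component of $P\otimes P^*$ in the linkage
class of $0$ is $T_0=T(s\cdot0)$, by \eqref{eq:out}. It is uniserial with
factors $K,\LL,K$. The coevaluation identifies $K$ with its socle, and
the trace identifies its head with $K$. Hence $C(\LL)$ is
$K\to T_0\to K$, and $\kappa(\LL)=(v+v^{-1})[0]$. The trace form on
$P\otimes P^*$ induces a nondegenerate symmetric invariant form on $\LL$.

Let $\X$ be the class of modules $M$ for which $M\otimes P$ is tilting.
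For $M\in\X$ and $Y$ negligible tilting, $M\otimes Y$ is tilting by Lemma
\ref{lem:chain}, and it is negligible because $\kappa(M\otimes Y)=0$. So
$\X$ contains the tilting modules and is closed under tensor products,
direct sums, summands and duals.

\begin{lem}\label{lem:X}
We have $\LL\in\X$. If $M\in\X$ and $\kappa(M)=0$, then $M$ is a
negligible tilting module.
\end{lem}

\begin{proof}
By the adjunction identities for $P$ and $P^*$, both maps in
$P\to P\otimes T_0\to P$ split. Hence the homology $P\otimes\LL$ is a
summand of $P\otimes T_0$, and is tilting.

Now let $M\ne0$ be as stated, and let $a$ and $b$ be the lowest and
highest degrees in which $C=C(M)$ is nonzero. All $C^i$ are negligible.
By minimality, the evident chain maps $C\to C^a[-a]$ and $C^b[-b]\to C$
are not null-homotopic. Thus $\Ext^{-a}_G(M,C^a)\ne0$ and
$\Ext^b_G(C^b,M)\ne0$. But $M^*\otimes C^a$ and $(C^b)^*\otimes M$ are
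tilting, so they have no higher cohomology. Therefore $a=b=0$.
\end{proof}

We shall also use $I=L(p-3,0)$ and $\LL'=L(p-2,1)=T_0^{(p-3,0)}\LL$. By
Lemma \ref{lem:X} and \ref{ss:kappa},
\begin{equation}\label{eq:LI}
\LL\otimes I\cong\LL'\oplus(\text{negligible tilting}).
\end{equation}

\section{Restricted tensor products: any number of factors}
\label{sec:res}

\subsection{A regular nilpotent element}\label{ss:e}
Choose a weight basis $x,y,z$ of $E$, and let $e\in\operatorname{Lie}G$
act by $z\mapsto y\mapsto x\mapsto0$. Grade $G$-modules by the
cocharacter $2\theta^\vee$, so that $e$ has degree $2$. Call a module
\emph{free} if all Jordan blocks of $e$ have size $p$, and \emph{even} if
all have size $1$ or $p$.

Let $q=\exp(\pi i/p)$ and $\qdim M=\sum_d q^d\dim M_d$. Free modules have
$\qdim=0$. With $\{n\}=\sin(n\pi/p)/\sin(\pi/p)$, we have
$\qdim\Delta(a,b)=\{a+1\}\{b+1\}\{a+b+2\}/\{2\}$. This is positive on
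$\Lambda$, and $\qdim P=0$, $\qdim I=1$.

The element $e$ and the grading come from a principal homomorphism
$\SL_2\to G$, under which $E$ becomes $\sT(2)$. The modules $P$ and $I$
are summands of tensor powers of $E$, so they become sums of modules
$\sT(m)$ with $m$ even. For $m\ge p-1$ these are free. For even
$m\le p-3$ we have $\qdim\sT(m)=\{m+1\}\ge1$, with equality only for
$m=0$. Thus $P$ is free, and $I$ is the sum of $\sT(0)$ and a free
module.

By Lemma \ref{lem:chain}, all negligible tilting modules are free. Hence
$\qdim M$, and $\dim M$ modulo $p$, are obtained from $\kappa(M)$ by
putting $v=-1$ and replacing $[\lambda]$ by $\qdim L(\lambda)$,
respectively $\dim L(\lambda)$.

\subsection{}
In particular $\dim\LL=-2$ in $K$. The category of tilting
$\SL_2$-modules is the additive idempotent completion of the
Temperley--Lieb category with loop value $-2$; see \cite{TW}. The
symmetric form on $\LL$ therefore defines a $K$-linear monoidal functor
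from this category to $G$-modules, sending $\sT(1)$ to $\LL$. Let $F_n$
be the image of $\sT(n)$. Then $F_n\in\X$, and
\begin{equation}\label{eq:powers}
\sT(1)^{\otimes n}\cong\sT(n)\oplus\bigoplus_{k<n}b_k\sT(k),\qquad
\LL^{\otimes n}\cong F_n\oplus\bigoplus_{k<n}b_kF_k,
\end{equation}
with the same multiplicities $b_k$, where $k\equiv n\pmod2$. By
induction, $\kappa(F_n)=t_n(v)[0]$, where $t_n$ is the character of
$\sT(n)$. We shall show that $F_n$ is indecomposable up to negligible
tilting summands.

\subsection{The centraliser}
Let $\Gamma$ be the semidirect product of
$\{\exp(ae+be^2):a,b\in K\}$ with $\mathbb G_m$, acting through
$2\theta^\vee$. Then $\Gamma$ maps to $G$. It also maps onto the upper
triangular subgroup $B_0$ of $\SL_2$, with kernel the root subgroup
$U_\theta=\{\exp(be^2)\}$. So both $G$-modules and $\SL_2$-modules are
$\Gamma$-modules. For a $\Gamma$-module $M$, consider the
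$\Gamma$-modules
\[
\Phi(M)=\ker e/\im e^{p-1},\qquad \Phi'(M)=\ker e^{p-1}/\im e .
\]
The dimension of each is the number of Jordan blocks of size less than
$p$. If $N$ is even, then the natural maps
$\Phi(M)\otimes\Phi(N)\to\Phi(M\otimes N)$ and
$\Phi'(M)\otimes\Phi(N)\to\Phi'(M\otimes N)$ are isomorphisms.

An exact sequence $0\to M'\to M\to M''\to0$ has a connecting map
$\Phi'(M'')\to\Phi(M')$, given by lifting and applying $e^{p-1}$. It is
$\Gamma$-equivariant up to a shift of grading, and it is bijective if $M$
is free.

Let $J=\sT(p-2)$, a single block of size $p-1$. Both $J\otimes J$ and $I$
are even, and $\Phi$ sends them to the trivial module.

\begin{lem}\label{lem:PhiL}
The module $\LL\otimes J$ is even, and
$\Phi(\LL\otimes J)\cong\sT(1)^{[1]}$ as a $\Gamma$-module.
\end{lem}

\begin{proof}
Since $T_0$ is free, $\rad T_0$ has just one block of size less than $p$,
and it has size $p-1$. Its quotient $\LL$ by a line therefore has either
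one such block, of size $p-2$, or two, both of size $p-1$.

Up to shifts of grading there is an exact sequence
$0\to J\to\sT(p-1)\to K\to0$ of $B_0$-modules. Together with
\eqref{eq:LI}, it gives
$\Phi(\LL\otimes J)\cong\Phi'(\LL)\cong\Phi'(\LL')$, up to a shift.

Now use the exact sequence $0\to E^{[1]}\to S^pE\to\LL'\to0$, in which
$E^{[1]}$ is spanned by $x^p,y^p,z^p$. In $S^pE$ we have
\[
e^{p-1}(xy^{p-1})=-x^p,\qquad e^{p-1}(yz^{p-1})=-y^p.
\]
For the second formula, work over $\mathbb Z[1/2]$. There
$e^{p-1}(yz^{p-1})=e^p(z^p)/p$, which is $(p-1)!$ times the coefficient
of $a^p$ in $(z+ay+a^2x/2)^p$. So the image of the connecting map
$\Phi'(\LL')\to E^{[1]}$ contains $x^p$ and $y^p$.

It follows that $\LL$ has two blocks of size $p-1$, whence $\LL\otimes J$
is even. It also follows that $\Phi'(\LL')\cong Kx^p+Ky^p$, which is
$\sT(1)^{[1]}$ up to a shift. Finally, $\LL\otimes J$ is self-dual, so
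the degrees in $\Phi(\LL\otimes J)$ are symmetric about $0$, and there is
no shift.
\end{proof}

\begin{prop}\label{prop:one}
Let $m,n\ge0$. In a decomposition of $F_n\otimes I^{\otimes m}$ into
indecomposable $G_1$-modules, exactly one summand is not free.
\end{prop}

\begin{proof}
By Lemma \ref{lem:PhiL},
$\Phi(\LL^{\otimes n}\otimes J^{\otimes n})\cong
(\sT(1)^{\otimes n})^{[1]}$. Using \eqref{eq:powers}, induction on $n$
and the Krull--Schmidt theorem, we obtain
$\Phi(F_n\otimes J^{\otimes n})\cong\sT(n)^{[1]}$. Put
$M=F_n\otimes I^{\otimes m}$ and $A=\End_{G_1}(M)$. Then
$f\mapsto\Phi(f\otimes1)$ is a $\Gamma$-equivariant algebra homomorphism
\[
A\longrightarrow\End_K\Phi(M\otimes J^{\otimes n})
=\End_K(\sT(n)^{[1]}).
\]
An idempotent of $A$ is killed exactly when its image in $M$ is free. So
it suffices to show that the image $\bar A$ of this homomorphism is a
local algebra.

The group $U_\theta$ acts trivially on $\bar A$, so $\bar A$ is a
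quotient of the $U_\theta$-coinvariants of the $G$-module $A$. These are
dual to the $U_\theta$-invariants of $A^*$, whose weights are dominant
for the subgroup $\SL_2$ attached to $\theta$. Our grading is by
$2\theta^\vee$, so $\bar A$ lies in degrees $\le0$. Its part of negative
degree is thus a nilpotent ideal.

Let $f\in\bar A$ have degree $0$, and let $u\in B_0$ be unipotent. Then
$ufu^{-1}-f$ lies in $\bar A$ and involves only positive degrees, so it
is zero. Hence the degree zero part of $\bar A$ is a subalgebra of
$\End_{B_0}(\sT(n)^{[1]})=\End_{\SL_2}(\sT(n))$. The latter algebra is
local, and therefore so is $\bar A$.
\end{proof}

\subsection{Proof of Theorem \ref{A}(a),(b)}\label{ss:proofA}
By Proposition \ref{prop:one}, exactly one indecomposable $G$-summand of
$F_n$ is not free. Call it $V(n,0)$.

Let $N$ be any other summand. Then $\kappa(N)=f(v)[0]$, where $f$ has
non-negative coefficients and all its exponents are congruent to $n$
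modulo $2$. As $N$ is free, $f(-1)=\qdim N=0$, so $f=0$. By Lemma
\ref{lem:X}, $N$ is negligible tilting. Consequently
$\kappa(V(n,0))=t_n(v)[0]$, and $V(n,0)$ lies in the linkage class of
$0$.

Define $V(n,\lambda)=T_0^\lambda V(n,0)$, which is indecomposable. It is
the component of $V(n,0)\otimes L(\lambda)$ in the linkage class of
$\lambda$. The other components have $\kappa=0$, so Lemma \ref{lem:X}
gives
\begin{equation}\label{eq:V}
F_n\otimes L(\lambda)\cong V(n,\lambda)\oplus(\text{negligible tilting}),
\qquad \kappa(V(n,\lambda))=t_n(v)[\lambda].
\end{equation}
The second formula shows that the $V(n,\lambda)$ are distinct, and not
tilting for $n\ge1$. The first, together with
$F_m\otimes F_n\cong\bigoplus a_{mn}^kF_k$ and the properties of $\X$,
proves (b).

Clearly $V(0,\lambda)=L(\lambda)$ and $V(1,\lambda)=L(s\cdot\lambda)$.
Every restricted simple module is therefore in the list in (a), and by
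(b) the direct sums of listed modules are closed under tensor products.
Conversely, $T(\nu)$ is a summand of a product of copies of $E$ and
$E^*$, and $V(n,\lambda)$ is a summand of
$\LL^{\otimes n}\otimes L(\lambda)$. This proves (a).

Finally, $V(2,\lambda)$ is a summand of $\LL\otimes L(s\cdot\lambda)$
which is neither tilting nor of the form $V(1,\mu)$. By the
classification for two restricted factors \cite[Theorem A]{BDM2}, and
linkage, it is $M(s\cdot\lambda)$. \qed

\section{Restriction to the Frobenius kernel}\label{sec:G1}\noindent
We first prove two lemmas about modules with small weights. Both use
\eqref{eq:link} and the fact that simple $G$-modules have no
self-extensions.

\begin{lem}\label{lem:iso}
Let $M$ be an indecomposable $G$-module with $|M|<p(p-2)$. Then all
indecomposable $G_1$-summands of $M$ are isomorphic.
\end{lem}

\begin{proof}
Let $A=\End_{G_1}(M)$. Its composition factors as a $G$-module are of the
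form $L(\sigma)^{[1]}$ with $p|\sigma|\le2|M|$, so $|\sigma|<2p-4$. By
\eqref{eq:link}, no such $\sigma\ne0$ is linked to $0$. Hence $A^G$ maps
onto $(A/\rad A)^G$. The algebra $A^G=\End_G(M)$ is local, and the
connected group $G$ fixes the central idempotents of $A/\rad A$. So
$A/\rad A$ is simple.
\end{proof}

\begin{lem}\label{lem:noproj}
Let $M$ be an indecomposable $G$-module with $|M|<p^2-2$. If $M$ has a
nonzero projective $G_1$-summand, then $M$ is projective over $G_1$.
\end{lem}

\begin{proof}
Suppose that $Q=Q(\lambda)$ is a $G_1$-summand of $M$. Put
$U=\Hom_{G_1}(Q,M)$ and $U'=\Hom_{G_1}(M,Q)^*$. Composition, followed by
reduction modulo $\rad\End_{G_1}(Q)$, defines a nonzero $G$-map
$\beta:U\to U'$.

Since $Q$ is projective and injective over $G_1$, a module
$L(\sigma)^{[1]}$ is a composition factor of $U$ or $U'$ only if
$L(\lambda+p\sigma)$ is one of $M$. In that case
\[
|\lambda|+p|\sigma|\le|M|.
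\]
Let $L(\tau)^{[1]}$ be a composition factor of $\im\beta$. A vector of
weight $p\tau$ in $U$ which is not killed by $\beta$ is an injection
$Q\to M$. Applying it to the highest weight vector of $Q$ gives
\[
4(p-1)-|\lambda|+p|\tau|\le|M|.
\]
Adding the two inequalities, we find $|\sigma|+|\tau|<2p-4$.

By \eqref{eq:link}, after untwisting, the components of $U$ and $U'$ in
the linkage class of $\tau$ are direct sums of copies of $L(\tau)$. The
map $\beta$ is nonzero between them. So there are $G$-maps
$L(\tau)^{[1]}\to U$ and $U'\to L(\tau)^{[1]}$ whose composite with
$\beta$ is the identity. They correspond to $G$-maps
\[
Q\otimes L(\tau)^{[1]}\to M\to Q\otimes L(\tau)^{[1]}
\]
whose composite is the identity modulo the nilpotent ideal
$\rad\End_{G_1}(Q)\otimes\End_K(L(\tau)^{[1]})$. The composite is
therefore invertible, and $M\cong Q\otimes L(\tau)^{[1]}$.
\end{proof}

The next result needs no bound on the highest weight.

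\begin{prop}\label{prop:stable}
If $\nu\notin(p-1)\rho+X^+$, then exactly one summand is non-projective
in a decomposition of $T(\nu)$ into indecomposable $G_1$-modules.
\end{prop}

\begin{proof}
Write $\sHom$ for $G_1T$-maps modulo those factoring through a
projective. By \ref{ss:G1}, it is enough to show that $\sEnd\,T(\nu)$ is
local. This is clear for $\nu\in\Lambda$. A dominant vertex lies in
$(p-1)\rho+X^+$, so by translation we may assume that $\nu=w\cdot\mu_t$,
or that $\nu=w\cdot0$ with $w\ne1$.

Let $t\ne u$, and let $\xi$ be the vertex of $C_1$ fixed by $t$ and $u$.
The cosets of $\langle t\rangle$ in $\langle t,u\rangle$ are represented
by $1,u,tu$. On characters, $\Theta_u^t\Theta_t^u$ sends
$\chi(w\cdot\mu_t)$ to
\[
2\chi(w\cdot\mu_t)+\chi(wu\cdot\mu_t)+\chi(wtu\cdot\mu_t)
=\chi(w\cdot\mu_t)+T_\xi^{\mu_t}T_{\mu_t}^\xi\chi(w\cdot\mu_t).
\]
Tilting modules are determined by their characters. So for each tilting
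module $Y$ in the linkage class of $\mu_t$ we have
$\Theta_u^t\Theta_t^uY\cong Y\oplus T_\xi^{\mu_t}T_{\mu_t}^\xi Y$. The
last summand is $G_1$-projective, because $\xi\in-\rho+pX$. By
adjunction,
\[
\dim\sEnd(\Theta_t^uY)=\dim\sHom(Y,\Theta_u^t\Theta_t^uY)=\dim\sEnd(Y).
\]
As $P$ is simple over $G_1$, Lemma \ref{lem:chain} shows that
$\dim\sEnd\,T(w\cdot\mu_t)\le1$. This settles the case
$\nu=w\cdot\mu_t$.

If $\nu=w\cdot0$ with $w\neq1$, use \eqref{eq:out} to write
$T(\nu)=T_{\mu_t}^0Y$ with $Y=T(w\cdot\mu_t)$. By characters,
$T_0^{\mu_t}T(\nu)\cong Y\oplus Y$. Adjunction identifies the map
$\End_GT(\nu)\to\sEnd\,T(\nu)$ with
$\Hom_G(Y,Y\oplus Y)\to\sHom(Y,Y\oplus Y)$. This is onto, since
$\sEnd(Y)$ is spanned by the identity. So $\sEnd\,T(\nu)$ is a nonzero
quotient of a local algebra.
\end{proof}

\subsection{Proof of Theorem \ref{A}(c)}
The second family is covered by \ref{ss:G1}, and the third by Proposition
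\ref{prop:stable} and Lemma \ref{lem:noproj}.

Let $n\le p-2$. Since $\qdim I=1$, the tilting module $I^{\otimes n}$ has
a summand $L(\lambda)$ with $\lambda\in\Lambda$. Then $V(n,\lambda)$ is a
summand of $F_n\otimes I^{\otimes n}$. It is not free, as its $\qdim$ is
nonzero by \eqref{eq:V}. So by Proposition \ref{prop:one} exactly one of
its indecomposable $G_1$-summands is not free.

By \eqref{eq:LI}, $V(n,\lambda)$ is also a summand of
$(\LL')^{\otimes n}$, so $|V(n,\lambda)|\le n(p-1)<p(p-2)$. Lemma
\ref{lem:iso} now shows that it is indecomposable over $G_1$. The
translation equivalences for $G_1T$ extend this to every
$\lambda\in\Lambda$. \qed

\section{Unrestricted tensor product decompositions}\label{sec:unres}

\subsection{Proof of Theorem \ref{B}}
Distinct digits have distinct characters. Indeed, those with $\qdim=0$
are tilting. The others are the $V(n,\lambda)$ with $n\le p-2$. For
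these, the character determines $\lambda$ by linkage, and then $n$,
because $\qdim V(n,\lambda)=(-1)^n(n+1)\qdim L(\lambda)$. The first
sentence of the theorem now follows by induction from Lemma
\ref{lem:twist}.

Assume $2\le r<2p/3$. Then $p\ge5$, $3r\le2p-1$ and $r\le p-2$. The
function $\|\cdot\|$ is subadditive and order preserving on $X^+$. By
Theorem \ref{A}, an indecomposable summand of the left side of
\eqref{eq:step} is of one of three kinds.

(i) It is $V(n,\lambda)$. Then $n\le r\le p-2$ by Theorem \ref{A}(b), so
it is a digit.

(ii) It is $T(\nu)$ with $\nu=\nu_0+pc'$, where $\nu_0\in(p-1)\rho+X_1$
and $c'\in X^+$. By \eqref{eq:donkin} it is
$T(\nu_0)\otimes T(c')^{[1]}$, and $T(\nu_0)$ is a digit. Moreover
\[
3(p-1)+p\|c'\|\le\|\nu\|\le3r(p-1)+3r-4.
\]
Thus $p\|c'\|\le3(r-1)p-1$, that is, $c'\in\C_r$.

(iii) It is $T(\nu)$ with $\nu=(a,b)$ and $\min(a,b)\le p-2$. This
summand is not $G_1$-projective, so no $\lambda_i^j$ equals $(p-1)\rho$.
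Hence $\|\lambda_i^j\|\le3p-4$ for all $i$, and
$\|\nu\|\le r(3p-1)-4$. Therefore
\[
2|\nu|=\|\nu\|+\min(a,b)\le\tfrac13(2p-1)(3p-1)+p-6<2(p^2-2),
\]
and $T(\nu)$ is a digit.

This proves \eqref{eq:step}. Let $M_j=\bigotimes_iL(\lambda_i^j)$ and
$N_j=\bigotimes_{k\ge0}M_{j+k}^{[k]}$. By Steinberg's theorem, $N_0$ is
the module to be decomposed. By \eqref{eq:step},
\[
T(c)\otimes N_j\cong\bigoplus_{D,c'}m_j(c;D,c')\;
D\otimes\bigl(T(c')\otimes N_{j+1}\bigr)^{[1]}.
\]
Iterate, starting from $j=0$ and $c=0$. For large $j$ the module $N_j$ is
trivial. Each $T(c)$ with $c\in\C_r$ is itself a digit, since
$\|c\|<3(p-1)$. So the process stops, and it yields \eqref{eq:mult}. \qed

\subsection{Proof of the Corollary}
By Steinberg's theorem and Theorem \ref{A}, a product of simple modules
is a direct sum of modules $\bigotimes_jD_j^{[j]}$ with each $D_j$ in the
list of Theorem \ref{A}(a). Every such module occurs in some product. If
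$p$ divides some $\dim D_j$, then it divides the dimension of every
summand of $\bigotimes_jD_j^{[j]}$, by the trace argument of Benson and
Carlson \cite{BC}.

Negligible tilting modules have dimension divisible by $p$. By
\ref{ss:e} and \eqref{eq:V},
$\dim V(n,\lambda)\equiv(-1)^n\dim\sT(n)\dim L(\lambda)\pmod p$, which is
nonzero exactly when $n\le p-2$. So the remaining modules are the stated
words, and these are indecomposable by Theorem \ref{B}. \qed

\subsection{Decomposition algorithm for two factors}\label{ss:alg}
Let $p\ge5$ and $r=2$. To evaluate \eqref{eq:mult} we must decompose
$M=T(c)\otimes L(\lambda)\otimes L(\mu)$ for
$c\in\{0,\varpi_1,\varpi_2\}$ and $\lambda,\mu\in X_1$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $k$ be the number of the weights $\lambda,\mu$ lying in $C_2$.
If $k=0$, or if $\lambda$ or $\mu$ is $p$-singular, then $M$ is tilting;
go to (c). Otherwise let $\bar\lambda,\bar\mu\in\Lambda$ be linked to
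$\lambda,\mu$, and expand
$[c][\bar\lambda][\bar\mu]=\sum_\nu n_\nu[\nu]$ in the Verlinde ring.
Explicitly,
\[
n_\nu=\sum_{w\in W_p,\ w\cdot\nu\in X^+}\det(w)\,
\bigl(\chi(c)\chi(\bar\lambda)\chi(\bar\mu):\chi(w\cdot\nu)\bigr),
\]
which is computed by the Littlewood--Richardson rule.

\item By Theorem \ref{A}(b), the non-tilting part of $M$ is
$\bigoplus_\nu n_\nu V(k,\nu)$. Subtract its character from $\ch M$,
using
\[
\ch V(1,\nu)=\chi(s\cdot\nu)-\chi(\nu),\qquad
\ch V(2,\nu)=\chi(\nu)+\chi(\nu_3)+\chi(\nu_{3'}),
\]
where $\nu_3\in C_3$ and $\nu_{3'}\in C_{3'}$ are linked to $\nu$.

\item Expand what remains in tilting characters, working down from the
highest weight. By (iii) above, a non-projective summand $T(\nu)$ has
$\|\nu\|\le6p-6$. So $\nu$ lies in the closure of one of the alcoves
$1,2,3,4,6,8$ of \cite{BDM2} or of their mirror images. These characters
are known \cite{Jen,Par,BDM2}, as are those of the $Q(\lambda)$. The
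other projective characters follow from \eqref{eq:donkin}.

\item Factorise each $G_1$-projective summand by \eqref{eq:donkin}, and
read off the multiplicities in \eqref{eq:step}.
\end{enumerate}

\begin{eg}
Let $p=5$. By \cite{BDM2},
$L(3,1)^{\otimes2}\cong M(1,3)\oplus T(0,2)\oplus T(6,2)\oplus T(4,3)$.
All four summands are digits, so nothing is carried, and
$L(18,6)^{\otimes2}$ has exactly sixteen indecomposable summands.

By contrast, $\St\otimes L(4,2)$ has the summand
$T(9,4)=\St\otimes E^{[1]}$. In $L(19,9)\otimes L(4,2)$ this factor $E$
is carried, and meets $L(3,1)$. Since
$E\otimes L(3,1)\cong L(4,1)\oplus L(2,2)$, it contributes the two words
$\St\otimes L(4,1)^{[1]}$ and $\St\otimes L(2,2)^{[1]}$.
\end{eg}

\section{A summand which is not a word}\label{sec:C}\noindent
We prove Theorem \ref{C}. Put $a=2p^2+p-1$, $\nu=(a,0)$ and $Y=T(\nu)$.

\subsection{}
The module $L(p-1,p-2)^{\otimes2}$ is tilting. Its truncation along
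$\alpha_2$ is $\sT(p-2)^{\otimes2}$, which has the summand $\sT(0)$. By
\ref{ss:trunc}, $T(3p-4,0)$ is therefore a summand of
$L(p-1,p-2)^{\otimes2}$.

Write $a=k(3p-4)+b_1+b_2+b_3$ with $k\le2p/3+2$ and $0\le b_i\le p-1$. By
highest weights, $Y$ is a summand of
$T(3p-4,0)^{\otimes k}\otimes\bigotimes_iL(b_i,0)$. So it is a summand of
a product of $2k+3\le4p/3+7$ restricted simple modules. Trivial factors
may be added at will.

\subsection{}
All indecomposable $G_1$-summands of a module $D\otimes N^{[1]}$ as in
the theorem are isomorphic, and $Y$ is not $G_1$-projective. So it is
enough to find a nonzero projective $G_1$-summand of $Y$.

The kernel of $Y\to\nabla(\nu)$ has a good filtration, so it is a
quotient of a tilting module $Y'$ with all weights $<\nu$. Dually,
$Y/\Delta(\nu)$ embeds in a tilting module $Y''$ with all weights $<\nu$.
Let $\phi$ be the composite $Y'\to Y\to Y''$, and truncate along
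$\alpha_1$.

Write $\mathsf S=\sT(p-1)$, and use single integers for weights of
$\SL_2$. We have $\Tr Y=\sT(a)=\mathsf S\otimes\sT(2p)^{[1]}$, and
$\sT(2p)$ has character $\chi(2p)+\chi(2p-2)$. So the image of $\Tr Y'$
in $\Tr Y$ is $\mathsf S\otimes\nabla(2p-2)^{[1]}$, while the kernel of
$\Tr Y\to\Tr Y''$ is $\mathsf S\otimes\Delta(2p)^{[1]}$. The trivial
module is a composition factor of $\nabla(2p-2)$. It is not one of
$\Delta(2p)$, whose factors are $L(2p)$ and $L(2p-2)$. Hence
$\Tr\phi\ne0$.

Passing to summands, we may assume that $Y'$ and $Y''$ are
indecomposable, and still $\Tr\phi\ne0$. Each then has a highest weight
of the form $\nu-l\alpha_1=(a-2l,l)$ with $l>0$. Linkage for $\SL_2$
forces $a-2l\equiv-1\pmod p$. So $p$ divides $l$, and this weight lies in
$(p-1)\rho+X^+$. Thus $Y'$ and $Y''$ are $G_1$-projective.

Choose indecomposable $G_1T$-summands $Q'$ of $Y'$ and $Q''$ of $Y''$
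such that the component $\psi:Q'\to Y\to Q''$ of $\phi$ has
$\Tr\psi\ne0$. Each of $Q',Q''$ is some $Q(\lambda)$ with its weights
shifted by an element of $pX$. By \ref{ss:trunc}, its truncation is a
shift of some $\sT(m)$ with $p-1\le m\le2p-2$. Since $\Tr Y'$ and
$\Tr Y''$ are sums of copies of $\mathsf S$ over the Frobenius kernel of
$\SL_2$, we must have $m=p-1$.

So $\Tr\psi$ is a nonzero map between simple modules, and hence an
isomorphism. It follows that $Q'$ and $Q''$ have the same highest weight,
and are therefore isomorphic. Also $\psi$ is nonzero on the
one-dimensional highest weight space. As $\End_{G_1T}(Q')$ is local,
$\psi$ is an isomorphism. Thus $Q'$ is a summand of $Y$ over $G_1T$, as
required. \qed

\end{document}
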